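\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\spe}{\mathfrak{spe}}
\newcommand{\psq}{\mathfrak{psq}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
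\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Duf}{Duf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\title{Odd wheels and the Duflo isomorphism for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Duflo isomorphism can be modified by the supertraces of the odd powers of the adjoint action; this is how the Grothendieck--Teichm\"uller group acts on the centre of an enveloping algebra. For Lie algebras the action is trivial. We show that for Lie superalgebras it is not, settling a question which goes back to Kontsevich: for a solvable superalgebra of dimension $1|3$, and for every simple periplectic superalgebra, distinct modifications give distinct isomorphisms.

In the other direction, we show that the action is trivial whenever the enveloping algebra is semiprime. As a consequence, the periplectic superalgebras are the only classical simple ones whose Duflo isomorphism is not unique.
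\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional Lie superalgebra $\g=\g_0\oplus\g_1$ carries the invariant polynomials and the invariant power series
\[
P_k(x):=\str\,(\ad x)^k,\qquad
J(x):=\Ber\left(\frac{\sinh(\ad x/2)}{\ad x/2}\right)^{1/2}.
\]
A power series $f$ on $\g$ acts on the symmetric algebra $S(\g)$ as a differential operator $\partial(f)$ with constant coefficients. We write $\sym:S(\g)\to U(\g)$ for symmetrization, and $Z(\g)$ for the supercentre of $U(\g)$. For a sequence of scalars $c=(c_3,c_5,c_7,\dots)$, consider the map
\begin{equation}\label{eq:duf}
\Duf_c:=\sym\circ\,\partial\Big(J\cdot\exp\sum_{k\geq 3\text{ odd}}c_kP_k\Big)\ :\ S(\g)^\g\longrightarrow Z(\g).
\end{equation}
Duflo proved that $\Duf_0$ is an isomorphism of algebras when $\g$ is a Lie algebra \cite{Duflo}. Kontsevich extended this in two directions.

\begin{theorem}[{Kontsevich \cite[Sec.~8.3]{K-quant}, \cite[Sec.~4.6]{K-motives}}]\label{thm:kontsevich}
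For every finite-dimensional Lie superalgebra $\g$ and every $c$, the map $\Duf_c$ is an isomorphism of algebras. In particular, for $k$ odd, $\partial(P_k)$ restricts to a derivation of $S(\g)^\g$.
\end{theorem}

The derivations $\partial(P_k)$, $k\geq3$ odd, are the \emph{odd wheels}. They are among the first incarnations of the Grothendieck--Teichm\"uller group which Kontsevich proposed in \cite{K-motives}. They also account for the freedom in the Duflo function of a solution to the Kashiwara--Vergne problem \cite{AT}: for the solution attached to a Drinfeld associator, the $c_k$ are the odd coefficients of the logarithm of its Gamma function, up to normalization \cite{AET}.

\begin{definition}
We say that $\g$ has a \emph{unique Duflo isomorphism} if $\Duf_c$ does not depend on $c$; equivalently, if all the odd wheels vanish on $S(\g)^\g$.
\end{definition}

As Duflo pointed out to Kontsevich, every Lie algebra has a unique Duflo isomorphism. Reporting this in \cite[Sec.~4.6]{K-motives}, Kontsevich turned to two settings in which the symmetry might become visible: Lie superalgebras, and the Hochschild cohomology of algebraic varieties. The second was settled by Dolgushev, Rogers, and Willwacher \cite{DRW}, who showed that the odd components of the Chern character act nontrivially for many Calabi--Yau complete intersections. To our knowledge the first has remained open: no Lie superalgebra was known on whose invariants an odd wheel is nonzero. The familiar superalgebras are of no help, since the $P_k$ with $k$ odd vanish identically as soon as $\g$ has a nondegenerate even invariant form.

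The purpose of this article is to show that such superalgebras exist, even among the simple ones, and that they can only occur when $U(\g)$ has a nilpotent ideal.

\subsection*{Superalgebras with many Duflo isomorphisms}

When $\g_0$ is reductive, by the \emph{odd weights} of $\g$ we mean the weights $\lambda_1,\dots,\lambda_m$ of a Cartan subalgebra $\h\subset\g_0$ on $\g_1$, listed with multiplicity.

\begin{theorem}\label{thm:faithful}
Assume that $\g_0$ is reductive, and that the odd weights are all nonzero and sum to zero. Then $\partial(P)$ is nonzero on $S(\g)^\g$ for every nonzero invariant polynomial $P$ on $\g$. Moreover,
\[
\Duf_c=\Duf_{c'}\quad\Longleftrightarrow\quad (c_k-c'_k)\,(\lambda_1^k+\dots+\lambda_m^k)=0\ \text{ in } S^k(\h^*)\ \text{ for all odd }k\geq3.
\]
In particular, $\g$ has a unique Duflo isomorphism if and only if the multiset of odd weights is stable under $\lambda\mapsto-\lambda$.
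\end{theorem}

The invariants which detect $P$ are obtained by integrating invariants of $\g_0$ over the odd directions of the supergroup. Algebraically, this integral is the element of $U(\g)$ introduced by Gorelik \cite{Gorelik}; see also \cite{BF,DP}. Central elements of this kind are familiar from the study of the periplectic superalgebras \cite{Gorelik-P,Serganova}.

The theorem already applies to the superalgebra $\fs$ with one even basis vector $t$, three odd basis vectors $\theta_i$, and nonzero brackets
\begin{equation}\label{eq:s}
[t,\theta_1]=\theta_1,\qquad [t,\theta_2]=\theta_2,\qquad [t,\theta_3]=-2\theta_3 .
\end{equation}
Here everything can be seen by hand (Section~\ref{sec:diagonal}): the element $f(t)\,\theta_1\theta_2\theta_3$ is invariant for every polynomial $f$, and for $k$ odd we have $\partial(P_k)=(2^k-2)\,\partial_t^k$.

\subsection*{Superalgebras with only one}

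Recall that a ring is \emph{semiprime} if it has no nonzero nilpotent ideal.

\begin{theorem}\label{thm:semiprime}
If $U(\g)$ is semiprime, then $\g$ has a unique Duflo isomorphism.
\end{theorem}

By a theorem of Bell \cite{Bell}, the hypothesis holds whenever the bracket on $\g_1$ is nondegenerate at a generic point of $\g_0^*$. For $\g_1=0$ we recover the observation of Duflo, which our proof does not use.

The idea is that a suitable sum of the odd wheels is a partial supertrace of the coproduct of $U(\g)$. Operators of this kind describe the central characters in a tensor product with a finite-dimensional module, as in the work of Kostant \cite{Kostant}, and one expects them to be difference operators. On the other hand, this one is a derivation by Theorem~\ref{thm:kontsevich}. We play these two facts against each other by adapting the standard principle that, in an abelian rigid tensor category, nilpotent endomorphisms have trace zero.

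\subsection*{Examples}

In Section~\ref{sec:examples} we combine the two theorems. We write $\spe(n)$, $n\geq3$, for the simple periplectic superalgebra, which is $P(n-1)$ in the classification of Kac \cite{Kac}.

\begin{corollary}\label{cor:simple}
A classical simple Lie superalgebra has a unique Duflo isomorphism if and only if it is not periplectic. For $\spe(n)$, $n\geq3$, and for $\fs$, the isomorphisms $\Duf_c$ are pairwise distinct.
\end{corollary}

\begin{remark}
An element of the Grothendieck--Teichm\"uller Lie algebra $\grt_1$ acts on $S(\g)^\g$ by the combination of odd wheels prescribed by its coefficients of depth one \cite{AT}. By the recently proved Deligne--Drinfeld conjecture \cite{OpenAI,Willwacher}, the common kernel of these coefficients is the closed commutator subalgebra. Thus the abelianization of $\grt_1$ acts faithfully on $Z(\fs)$ and on $Z(\spe(n))$. We will not use this remark.
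\end{remark}

\begin{remark}
Our two theorems do not give a criterion valid for all Lie superalgebras. Semiprimeness is not necessary for uniqueness, as a purely odd superalgebra shows, and we do not treat all the simple superalgebras of Cartan type. We also do not know whether the odd wheels always take values in the nilradical of $S(\g)^\g$.
\end{remark}

\subsection*{Conventions}

We work over $\C$, and all Lie superalgebras are finite-dimensional. Tensor products follow the Koszul sign rule, and $\Pi$ is the change of parity. We abbreviate $U:=U(\g)$, and write $\delta$ for the coproduct of $U$ or $S(\g)$, $\epsilon$ for the counit, and $\sigma$ for the antipode. We use that $\sym$ is an isomorphism of coalgebras and of $\g$-modules.

The algebra $\calO:=S(\g^*)$ of polynomial functions on $\g$ is the graded dual of the coalgebra $S(\g)$. For an even power series $f$, the operator $\partial(f)=(f\otimes\id)\circ\delta$ is the transpose of multiplication by $f$. If $f$ is invariant, then $\partial(f)$ commutes with the action of $\g$. Since $S(\g)^\g$ is graded, $\partial(f)$ vanishes on it if and only if the same holds for each homogeneous component of $f$.

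\subsection*{Plan of the paper}

Section~\ref{sec:faithful} constructs invariants from Gorelik's element and proves Theorem~\ref{thm:faithful}. Section~\ref{sec:semiprime} studies partial supertraces and proves Theorem~\ref{thm:semiprime}; it is independent of Section~\ref{sec:faithful}. Section~\ref{sec:examples} contains the examples and the proof of Corollary~\ref{cor:simple}.

\section{Gorelik's element and the proof of Theorem \ref{thm:faithful}}\label{sec:faithful}

In this section $\g$ satisfies the hypotheses of Theorem~\ref{thm:faithful}. Since the odd weights sum to zero, $\Lambda^m\g_1$ is a trivial $\g_0$-module. Since none of them vanishes, the $\g_0$-invariant polynomial
\[
d(x):=\det(\ad x|_{\g_1}),\qquad x\in\g_0,
\]
is nonzero.

Fix a basis $e_1,\dots,e_m$ of $\g_1$, with dual coordinates $\varphi_1,\dots,\varphi_m$. For a subset $I=\{i_1<\dots<i_r\}$ of $[m]=\{1,\dots,m\}$, we put $e_I:=e_{i_1}\cdots e_{i_r}\in U$.

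\subsection{The integral}

The following lemma is contained in \cite[Sec.~3.2]{Gorelik}. We include the short proof.

\begin{lemma}\label{lem:gorelik}
There is an element $T=\sum_I a_Ie_I$ of $U$, with $a_I\in\C$ and $a_{[m]}=1$, such that $\g T\subset U\g_0$. In particular, $T$ sends the $\g_0$-invariant vectors of any $\g$-module to $\g$-invariant vectors.
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, the $e_I$ form a basis of $M:=U/U\g_0$, and also of $U/\g_0U$. The filtration of $M$ by $|I|$ is preserved by $\g_0$ and raised by one by $\g_1$, and its associated graded is $\Lambda\g_1$. Let $\int:M\to\C$ be the coefficient of $e_{[m]}$. As $\Lambda^m\g_1$ is trivial, $\int$ vanishes on $\g_0M$. We therefore have a pairing
\[
U/\g_0U\times M\longrightarrow\C,\qquad (u,b)\longmapsto{\textstyle\int} ub .
\]
Its value on $(e_I,e_{I'})$ is zero if $|I|+|I'|<m$. If $|I|+|I'|=m$, the value is $\pm1$ when $I'$ is the complement of $I$, and zero otherwise. Hence the pairing is nondegenerate.

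The counit is a linear form on $U/\g_0U$, so there is $T\in M$ with $\int uT=\epsilon(u)$ for all $u\in U$. Taking $u=1$ gives $a_{[m]}=1$. For $x\in\g$ we have $\int u(xT)=\epsilon(ux)=0$ for all $u$, so $xT=0$ in $M$.
\end{proof}

\subsection{Restriction to the even part}

We grade $\calO$ by the number of odd coordinates:
\[
\calO=\bigoplus_{r=0}^m\calO^r,\qquad \calO^r:=S(\g_0^*)\otimes\Lambda^r\g_1^* .
\]
We write $f^r$ for the components of $f\in\calO$, so that $f^0$ is the restriction of $f$ to $\g_0$.

The element $e_i$ acts on $\calO$ by an odd derivation $L_i$ which exchanges $\g_0^*$ and $\g_1^*$. Thus $L_i=L_i^-+L_i^+$, where $L_i^\pm$ maps $\calO^r$ to $\calO^{r\pm1}$, and
\begin{equation}\label{eq:L}
L_i^-=\sum_j B_{ij}\,\frac{\partial}{\partial\varphi_j},\qquad B_{ij}\in\g_0^* .
\end{equation}
Up to an overall sign, $B_{ij}(x)=\varphi_j([x,e_i])$. In particular $\det(B_{ij})=\pm d$.

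\begin{lemma}\label{lem:body}
If $P\in\calO$ is a nonzero invariant, then $P^0\neq0$. In particular, every invariant polynomial is even.
\end{lemma}

\begin{proof}
Let $P^r$ be the lowest nonzero component of $P$. The component of $L_iP=0$ in $\calO^{r-1}$ reads $L_i^-P^r=0$. By \eqref{eq:L} and Cramer's rule, $d\cdot\partial P^r/\partial\varphi_j=0$ for all $j$. Since $\calO$ is free over the domain $S(\g_0^*)$ and $d\neq0$, all the odd derivatives of $P^r$ vanish. Hence $r=0$. For the last assertion, apply this to the odd part of $P$.
\end{proof}

\begin{lemma}\label{lem:pairing}
Let $\Phi:=\varphi_1\cdots\varphi_m$. For every invariant $P\in\calO$ and every $q\in S(\g_0)$, we have
\[
\big\langle \partial(P)(T\cdot q),\ \Phi\big\rangle=\pm\big\langle q,\ P^0\,d\big\rangle .
\]
\end{lemma}

\begin{proof}
Let $I=\{i_1<\dots<i_r\}$. Since $P$ is even and invariant, transposing gives
\[
\big\langle\partial(P)(e_I\cdot q),\ \Phi\big\rangle
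=\big\langle e_I\cdot q,\ P\Phi\big\rangle
=\pm\big\langle q,\ P\cdot L_{i_r}\cdots L_{i_1}\Phi\big\rangle .
\]
As $q$ lies in $S(\g_0)$, it only sees the component in $\calO^0$. Each $L_i$ lowers the number of odd coordinates by at most one, so this component vanishes unless $I=[m]$. For $I=[m]$ it is $P^0\cdot L_m^-\cdots L_1^-\Phi$, which equals $\pm P^0d$ by \eqref{eq:L}. We conclude using $a_{[m]}=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:faithful}}

Let $P$ be a nonzero invariant polynomial. By Lemma~\ref{lem:body}, the product $P^0d$ is a nonzero $\g_0$-invariant polynomial on $\g_0$. Since $\g_0$ is reductive, each $S^n(\g_0)$ is a semisimple $\g_0$-module, and so the pairing between $S(\g_0)^{\g_0}$ and $S(\g_0^*)^{\g_0}$ is nondegenerate. Choose $q\in S(\g_0)^{\g_0}$ with $\langle q,P^0d\rangle\neq0$. Then $T\cdot q$ lies in $S(\g)^\g$ by Lemma~\ref{lem:gorelik}, and $\partial(P)(T\cdot q)\neq0$ by Lemma~\ref{lem:pairing}. This proves the first assertion.

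By \eqref{eq:duf}, we have $\Duf_c=\Duf_{c'}$ if and only if the series
\[
\exp\Big(\sum_k(c_k-c_k')P_k\Big)-1
\]
acts by zero on $S(\g)^\g$. By the first assertion, applied to each homogeneous component, this happens if and only if the series is zero, that is, if and only if $(c_k-c'_k)P_k=0$ for all $k$.

It remains to decide when $P_k=0$. By Lemma~\ref{lem:body}, and because an invariant polynomial on $\g_0$ is determined by its restriction to $\h$, this is equivalent to $P_k|_\h=0$. The roots of $\g_0$ come in opposite pairs, so for $k$ odd
\[
P_k|_\h=-(\lambda_1^k+\dots+\lambda_m^k).
\]
This proves the second assertion.

Finally, the power sum of degree one vanishes by hypothesis. So the power sums of all odd degrees $k\geq 3$ vanish if and only if $\sum_i e^{\lambda_i}=\sum_i e^{-\lambda_i}$. By linear independence of exponentials, this says that the multiset of odd weights is stable under $\lambda\mapsto-\lambda$. \qed

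\section{Partial supertraces and the proof of Theorem \ref{thm:semiprime}}\label{sec:semiprime}

Let $\g$ be any Lie superalgebra and $(V,\rho)$ a finite-dimensional $\g$-module. Consider the algebra $R:=\End(V)\otimes U$, with the two homomorphisms
\[
\iota,\Delta:U\longrightarrow R,\qquad \iota(u):=1\otimes u,\qquad \Delta:=(\rho\otimes\id)\circ\delta .
\]
We identify $A\in\End(V)$ with $A\otimes1$. The map $A\otimes u\mapsto A\,\Delta(u)$ induces the identity on the associated graded for the Poincar\'e--Birkhoff--Witt filtration of $U$. It is therefore a bijection $\End(V)\otimes U\to R$, and the following makes sense.

\begin{definition}
We define $\tau:R\to U$ by $\tau(A\,\Delta(u)):=\str(A)\,u$, and we put $E_V:=\tau\circ\iota:U\to U$.
\end{definition}

\begin{lemma}\label{lem:tau}
\leavevmode
\begin{enumerate}
\item For $u,u'\in U$ and $r\in R$, we have $\tau(\Delta(u)\,r\,\Delta(u'))=u\,\tau(r)\,u'$.
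\item We have $E_V\circ\sym=\sym\circ\,\partial(F_V)$, where $F_V(x):=\str e^{-\rho(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Linearity on the right is immediate. For homogeneous $x\in\g$ and $A\in\End(V)$, we have
\[
\Delta(x)A=(-1)^{|x||A|}A\,\Delta(x)+[\rho(x),A].
\]
The supertrace vanishes on supercommutators and on odd operators, so $\tau(\Delta(x)A\,\Delta(u))=\str(A)\,xu$. This proves (1).

In Sweedler's notation, the antipode axiom gives $\iota(u)=\sum\rho(\sigma u_{(1)})\,\Delta(u_{(2)})$. Hence
\[
E_V=\big((\str\circ\rho\circ\sigma)\otimes\id\big)\circ\delta .
\]
The linear form $\str\circ\rho\circ\sigma\circ\sym$ on $S(\g)$ is the power series $F_V$. Since $\sym$ is a map of coalgebras, (2) follows.
\end{proof}

In particular $E_V$ preserves $Z(\g)$. We will prove the following statement, from which Theorem~\ref{thm:semiprime} follows by a suitable choice of $V$.

\begin{prop}\label{prop:derivation}
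Assume that $U$ is semiprime and that $E_V$ restricts to a derivation of $Z(\g)$. Then $E_V$ vanishes on $Z(\g)$.
\end{prop}

\subsection{Passing to the ring of fractions}

Let $\Sigma:=U(\g_0)\setminus\{0\}$, and let $\calD$ be the skew field of fractions of the Noetherian domain $U(\g_0)$. We recall the construction of the ring of fractions of $U$; compare \cite{Behr}.

The algebra $U$ is free of finite rank over $U(\g_0)$ on either side, so $Q:=U\otimes_{U(\g_0)}\calD$ is a finite-dimensional right $\calD$-vector space containing $U$. Left multiplication by $s\in\Sigma$ is an injective $\calD$-linear endomorphism of $Q$, hence a bijective one. This is the right Ore condition for $\Sigma$ in $U$. Thus $Q=U\Sigma^{-1}$ is a right Artinian ring, and it is $\mathbb{Z}/2$-graded because $\Sigma$ consists of even elements.

Put $R_Q:=\End(V)\otimes Q$. As an ungraded ring, this is the ring of endomorphisms of the free right $Q$-module $V\otimes Q$, so it is a matrix ring over $Q$.

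\begin{lemma}\label{lem:semisimple}
If $U$ is semiprime, then $Q$ and $R_Q$ are semisimple rings.
\end{lemma}

\begin{proof}
A nilpotent ideal $I$ of $Q$ meets $U$ in a nilpotent ideal, so $I=(I\cap U)Q=0$. A right Artinian ring without nonzero nilpotent ideals is semisimple, and so are the matrix rings over it.
\end{proof}

\begin{lemma}\label{lem:extend}
The homomorphism $\Delta$ extends to $\Delta:Q\to R_Q$, and $R_Q$ is finite-dimensional as a right $\Delta(\calD)$-vector space. The map $\tau$ extends to $\tau:R_Q\to Q$, and
\begin{equation}\label{eq:bimodule}
\tau(\Delta(q)\,r\,\Delta(q'))=q\,\tau(r)\,q'\qquad\text{for all } q,q'\in Q,\ r\in R_Q .
\end{equation}
\end{lemma}

\begin{proof}
For $s\in\Sigma$, the symbol of $\Delta(s)$ in $\End(V)\otimes S(\g)$ is a nonzero element of $1\otimes S(\g_0)$, hence not a zero divisor. So left multiplication by $\Delta(s)$ is injective on $R$, and therefore on $R_Q=R\,\iota(\Sigma)^{-1}$. The latter is finite-dimensional over $\iota(\calD)$, so $\Delta(s)$ is invertible in $R_Q$. Thus $\Delta$ extends to $Q$.

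Now consider the map
\[
\End(V)\otimes Q\longrightarrow R_Q,\qquad A\otimes q\longmapsto A\,\Delta(q).
\]
Clearing denominators on the right shows that it is injective. Its image $R':=R\,\Delta(\Sigma)^{-1}$ is a finite-dimensional right $\Delta(\calD)$-vector space, and it is stable under left multiplication by $R$. For $s\in\Sigma$, left multiplication by $\iota(s)$ is injective on $R'$, hence bijective, so $R'$ is also stable under $\iota(s)^{-1}$. Therefore $R'$ is a left ideal of $R_Q$ containing $1$, and $R'=R_Q$.

We may thus define $\tau(A\,\Delta(q)):=\str(A)\,q$. This map is right $Q$-linear by construction. It is left $U$-linear by Lemma~\ref{lem:tau}(1), and hence left $Q$-linear.
\end{proof}

\subsection{Proof of Proposition \ref{prop:derivation}}

An odd element $z$ of $Z(\g)$ satisfies $z^2=0$ and $Uz=zU$. It generates a nilpotent ideal, so it is zero. Let then $z\in Z(\g)$ be even. It is central in $Q$, and $\iota(z)$ is central in $R_Q$. Set
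\[
N:=\iota(z)-\Delta(z)\in R_Q .
\]
This element commutes with $\Delta(Q)$. We first record two properties of $\tau$ with respect to $N$.

For every $r\in R_Q$, the centrality of $\iota(z)$ and \eqref{eq:bimodule} give
\begin{equation}\label{eq:cyclic}
\tau(rN-Nr)=\tau\big(\Delta(z)r-r\Delta(z)\big)=z\,\tau(r)-\tau(r)\,z=0 .
\end{equation}

Next, since $E_V$ is a derivation of $Z(\g)$, we have $\tau(\iota(z)^n)=E_V(z^n)=nz^{n-1}E_V(z)$ for all $n\geq 0$. Expanding $N^j$ by the binomial formula, we get
\begin{equation}\label{eq:powers}
\tau(N^j)=\sum_{n=1}^j\binom jn(-z)^{j-n}\,n z^{n-1}E_V(z)=
\begin{cases}E_V(z)&\text{if } j=1,\\ 0&\text{if } j\geq2.\end{cases}
\end{equation}

We now split $N$ into an invertible part and a nilpotent part. Let
\[
\calA:=\sum_{j\geq0}N^j\Delta(Q).
\]
This is a subring of $R_Q$ in which $N$ is central. By Lemma~\ref{lem:extend} it is finite-dimensional over $\Delta(\calD)$, so the decreasing chain of subspaces $N^j\calA$ stabilizes. Choose $\ell\geq1$ and $a\in\calA$ such that $N^\ell=N^{2\ell}a$, and put $e:=N^\ell a$. Then $e$ commutes with $N$, and
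\[
e^2=N^{2\ell}a^2=e,\qquad N^\ell(1-e)=0 .
\]

The element $Ne$ lies in $N^2\calA$. By \eqref{eq:bimodule} and \eqref{eq:powers}, we have $\tau(Ne)=0$.

The element $N_0:=N(1-e)$ is nilpotent, and it lies in the ring $(1-e)R_Q(1-e)$, which is semisimple by Lemma~\ref{lem:semisimple}. In a semisimple ring, every nilpotent element $N_0$ can be written as $hN_0-N_0h$. Indeed, in each matrix factor one may put $N_0$ in Jordan form, which is possible over any skew field, and take for $h$ a diagonal matrix whose entries decrease by one along each block. Since $h=(1-e)h(1-e)$, we have
\[
N_0=hN_0-N_0h=hN-Nh .
\]
By \eqref{eq:cyclic}, we have $\tau(N_0)=0$.

Altogether, $E_V(z)=\tau(N)=\tau(Ne)+\tau(N_0)=0$. \qed

\subsection{Proof of Theorem \ref{thm:semiprime}}

Take $V:=\g^*\oplus\Pi\g$. Then
\[
F_V(x)=\str e^{\ad x}-\str e^{-\ad x}=2\sum_{k\text{ odd}}\frac{P_k(x)}{k!}.
\]
The operator $\partial(P_1)$ is a derivation of $S(\g)$, and the other summands are derivations of $S(\g)^\g$ by Theorem~\ref{thm:kontsevich}. So $\partial(F_V)$ is a derivation of $S(\g)^\g$. Operators with constant coefficients commute with one another, so Lemma~\ref{lem:tau}(2) gives
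\[
E_V\circ\Duf_0=\Duf_0\circ\,\partial(F_V).
\]
Since $\Duf_0$ is an isomorphism of algebras, $E_V$ is a derivation of $Z(\g)$. By Proposition~\ref{prop:derivation} it vanishes there. Hence $\partial(F_V)$ vanishes on $S(\g)^\g$, and so does each homogeneous component $\partial(P_k)$. \qed

\section{Examples}\label{sec:examples}

\subsection{Diagonal actions}\label{sec:diagonal}

Let $\ft$ be an abelian Lie algebra, and let $\lambda_1,\dots,\lambda_m\in\ft^*$ be arbitrary. Let $\g$ be the superalgebra with even part $\ft$, odd basis $\theta_1,\dots,\theta_m$, and brackets
\[
[t,\theta_i]=\lambda_i(t)\,\theta_i,\qquad [\theta_i,\theta_j]=0 .
\]
We write $\theta_I:=\prod_{i\in I}\theta_i$. In this family the odd wheels can be computed directly, with no hypothesis on the weights.

\begin{prop}\label{prop:diagonal}
The algebra $S(\g)^\g$ is spanned by the elements $f\theta_I$ such that $\sum_{i\in I}\lambda_i=0$ and $f\in S(\ft)$ is killed by $\partial(\lambda_j)$ for all $j\notin I$. On such an element,
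\[
\partial(P_k)(f\theta_I)=-\sum_{i\in I}\big(\partial(\lambda_i)^kf\big)\,\theta_I .
\]
\end{prop}

\begin{proof}
On $\sum_If_I\theta_I$, an element $t\in\ft$ acts by multiplying the summand indexed by $I$ by $\sum_{i\in I}\lambda_i(t)$. The element $\theta_j$ acts as $-\theta_j\,\partial(\lambda_j)$, and $\theta_j\theta_I$ vanishes exactly when $j\in I$. This gives the description of the invariants.

The operator $\ad x$ is triangular in the given basis. Its diagonal entries are $0$ on $\ft$ and $\lambda_i$ on $\theta_i$. Hence $P_k=-\sum_i\lambda_i^k$, and the formula follows.
\end{proof}

For the superalgebra $\fs$ of \eqref{eq:s}, we find
\[
S(\fs)^\fs=\C\oplus\C[t]\,\theta_1\theta_2\theta_3,\qquad
\partial(P_k)=(2^k-2)\,\partial_t^k\quad(k\text{ odd}).
\]
As $2^k\neq2$ for $k\geq3$, the isomorphisms $\Duf_c$ are pairwise distinct.

\begin{remark}
Kontsevich observes in \cite[Sec.~4.6]{K-motives} that the series $(\sinh(x/2)/(x/2))^{1/2}$ in the definition of $J$ may be replaced by the entire function $\Gamma(1+x/2\pi i)^{-1}$. For $\fs$ we have $P_1=0$, and this replacement amounts to taking $c_k=\zeta(k)/(k(2\pi i)^k)$. It does change the isomorphism:
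\[
(\Duf_c-\Duf_0)\,(t^3\theta_1\theta_2\theta_3)=\frac{12\,\zeta(3)}{(2\pi i)^3}\ \theta_1\theta_2\theta_3 .
\]
\end{remark}

\subsection{The periplectic superalgebras}\label{sec:periplectic}

For $n\geq3$, the superalgebra $\spe(n)$ has even part $\mathfrak{sl}_n$ and odd part $S^2\C^n\oplus\Lambda^2(\C^n)^*$.

\begin{prop}\label{prop:periplectic}
For $\spe(n)$, the isomorphisms $\Duf_c$ are pairwise distinct.
\end{prop}

\begin{proof}
The odd weights are $2\varepsilon_i$ for $1\leq i\leq n$, and $\pm(\varepsilon_i+\varepsilon_j)$ for $i<j$. They sum to zero on $\mathfrak{sl}_n$, and none of them vanishes because $n\geq3$. So Theorem~\ref{thm:faithful} applies. For $k$ odd, the $k$-th power sum of the odd weights is $2^k\sum_i\varepsilon_i^k$. Its value at $\diag(1,1,-2,0,\dots,0)$ is $2^k(2-2^k)$, which is nonzero for $k\geq3$.
\end{proof}

Consistency with Theorem~\ref{thm:semiprime} forces $U(\spe(n))$ to have a nonzero nilpotent ideal. This is known; see \cite{KK}.

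\subsection{The other classical simple superalgebras}

We will use Bell's criterion in the following form.

\begin{theorem}[Bell \cite{Bell}]\label{thm:bell}
If there is $\xi\in\g_0^*$ for which the symmetric form $\xi([-,-])$ on $\g_1$ is nondegenerate, then $U(\g)$ is prime.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
By \cite{Kac}, a classical simple Lie superalgebra either has a nondegenerate even invariant form, or is $\psq(n)$ or $\spe(n)$ for some $n\geq3$. The superalgebras $\fs$ and $\spe(n)$ were treated in Sections~\ref{sec:diagonal} and~\ref{sec:periplectic}.

If $\g$ has a nondegenerate even invariant form, then $\g\cong\g^*$ as $\g$-modules. Hence $\str e^{\ad x}=\str e^{-\ad x}$, and $P_k=0$ for all odd $k$.

For $\psq(n)$, the even part is $\mathfrak{gl}_n/\C$, the odd part is $\mathfrak{sl}_n$, and the bracket of two odd elements $b,b'$ is the class of $bb'+b'b$. Take $\xi=\diag(\xi_1,\dots,\xi_n)=\diag(1,\dots,1,1-n)$, viewed as a linear form on the even part. The form $\tr(\xi(bb'+b'b))$ pairs the elementary matrices $E_{ij}$ and $E_{ji}$, for $i\neq j$, with coefficient $\xi_i+\xi_j\neq0$. On diagonal matrices it is the restriction of $2\sum_i\xi_ib_ib_i'$ to the hyperplane $\sum_ib_i=0$. This restriction is nondegenerate because
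\[
\sum_i\xi_i^{-1}=(n-1)-\frac1{n-1}\neq0 .
\]
So $U(\psq(n))$ is prime by Theorem~\ref{thm:bell}, and Theorem~\ref{thm:semiprime} applies.
\end{proof}

\begin{remark}
The same argument applies to the Cartan type superalgebras $W(n)$ with $n$ even, for which Bell's criterion was verified by Wilson \cite{Wilson}.
\end{remark}

\subsection{Higher cohomology}

For a Lie algebra $\fa$, the Duflo isomorphism extends to an isomorphism of algebras $H^*(\fa,S(\fa))\cong H^*(\fa,U(\fa))$ \cite{PT}, and the odd wheels act on the source. Unlike the action on $H^0$, this action can be nontrivial even for ordinary Lie algebras. The top cohomology class takes over the role of Gorelik's element.

\begin{prop}
Let $\fa$ be a unimodular Lie algebra of dimension $n$, and $P$ a nonzero invariant polynomial on $\fa$. Then $\partial(P)$ is nonzero on $H^n(\fa,S(\fa))$.
\end{prop}

\begin{proof}
By unimodularity, $H^n(\fa,S(\fa))$ is the space of coinvariants $S(\fa)/\fa\cdot S(\fa)$. Its graded dual is $S(\fa^*)^\fa$. The transpose of $\partial(P)$ is multiplication by $P$, which sends $1$ to $P\neq0$.
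\end{proof}

For instance, the brackets \eqref{eq:s}, with all four basis vectors declared even, define a unimodular Lie algebra on whose cohomology every odd wheel is nonzero. This is an algebraic counterpart of the Calabi--Yau examples of \cite{DRW}.

\end{document}
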